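# A short proof of the classification of positive NLS solutions on the 𝒯-graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agostinho, Correia and Tavares classified the positive $H^1$ solutions of $-u''+\lambda u=u^{p-1}$ on the graph made of two half-lines and one pendant edge. We give a short, self-contained proof of their theorem for all $p>2$. Each of the two time maps in the problem is written as an integral over a fixed range of angles, with an integrand that is monotone in the parameter. No time map is differentiated, and there is no case distinction in $p$. The same proof shows that the graph with three half-lines and one pendant always has exactly four positive solutions.

## 1. The theorem and previous work

The $\mathcal T$-graph consists of two half-lines and a pendant edge $[0,\ell]$, joined at their origins. Fix $\lambda>0$ and $p>2$. A *solution* is a triple of positive functions $u_1,u_2\in H^1(0,\infty)$, $u_3\in H^1(0,\ell)$ such that

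$$
-u_i''+\lambda u_i=u_i^{p-1},\qquad u_1(0)=u_2(0)=u_3(0),\qquad \sum_i u_i'(0)=0,\qquad u_3'(\ell)=0 .
$$

On the half-lines, $u_i(x)=\varphi(x+y_i)$, where $\varphi$ is the even soliton on $\mathbb R$. The solution has type $\mathcal A$ if $y_1=y_2>0$, type $\mathcal B$ if $y_1=y_2<0$, and type $\mathcal C$ if $y_1=-y_2$. Every solution has one of these types. As in [1], solutions that differ by exchanging the half-lines are counted separately.

**Theorem** ([1, Theorem 1.2]). *Let $\lambda>0$, $p>2$ and $\ell>0$, and put $\ell^*=\pi/\sqrt{\lambda(p-2)}$.*

1. *There is exactly one solution of type $\mathcal A$.*
2. *There is no solution of type $\mathcal B$.*
3. *If $n\ell^*<\ell\le(n+1)\ell^*$ with $n\in\mathbb N_0$, there are exactly $4n+2$ solutions of type $\mathcal C$.*

### Known proofs

The difficulty lies in the monotonicity of two time maps: a length function $L$ for type $\mathcal A$, and the half-period $T$ for type $\mathcal C$.

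*The function $L$.* The proof in [1] splits the parameter range in two and differentiates under the integral sign. One range leads to a two-variable inequality. This is proved by a Taylor expansion whose order grows with $p$, with a separate argument for $p\le3$.

The same authors later considered graphs with more edges [2]. There the vertex condition is described by an *incidence index* $\sigma$, which equals $2$ for type $\mathcal A$. In the regime $\sigma>1$, they prove uniqueness for $\sigma\le2$ and show that it fails for large $\sigma$ [2, Theorem 1.9(6)].

*The function $T$.* Its monotonicity is due to Miyamoto and Yagasaki [7] for integer exponents and to Yagasaki [11] in general. Benguria, Depassier and Loss [3] simplified the proof; see also [5, 8]. The proof in [1] desingularizes $T'$ and finds its sign through four nested auxiliary functions and a case distinction at $p=3$. A recent simple proof, by García-Huidobro, Manásevich and Novoa [6], also covers quasilinear equations. It verifies Chicone's criterion [4] for $p\ge4$ using several auxiliary convexity inequalities, and reduces $2<p<4$ to that case by a power inversion.

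### What is new

The reduction to $L$ and $T$ and the final count follow [1]. The contribution of this paper is the proofs of the two monotonicity statements.

* For $L$, we divide the solution by its vertex value and make a sine substitution adapted to the vertex condition. Monotonicity then follows from one derivative of an explicit function and a completed square.
* For $T$, we use polar coordinates in which the angular speed is $\sqrt{p-2}\,(1-\gamma r^2\sin^4\theta)$, with $\gamma>0$. Outer orbits therefore turn more slowly.

Only calculus and the basic existence, uniqueness and continuous dependence theorems for ODEs are used. The argument for $L$ also extends the uniqueness range of [2] from $1<\sigma\le2$ to $1<\sigma\le3$.

Two general devices are borrowed. Sine substitutions in time maps are classical; see [4, 10]. The coordinates for $T$, and the comparison of angular speeds, come from Sabatini's approach to Liénard equations [9], which we apply to the logarithmic derivative $u'/u$. No result from these papers is assumed.

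## 2. Normalization and phase portrait

Put $q=p-2$. Writing the original unknown as $(p\lambda/2)^{1/q}u(\sqrt\lambda\,x)$ multiplies lengths by $\sqrt\lambda$ and gives

$$
u''=u-\tfrac p2u^{p-1},\qquad \ell^*=\pi/\sqrt q . \tag{1}
$$

We work with (1) from now on. Each positive solution has a constant energy $E$, defined by

$$
u'^2=f(u)+E,\qquad f(u)=u^2-u^p .
$$

The function $f$ increases on $[0,a_*]$, where $a_*=(2/p)^{1/q}$, and then decreases to $-\infty$. Also $f(0)=f(1)=0$. This gives the usual phase portrait.

* **$E=0$.** The solution is a translate of the soliton $\varphi(x)=\operatorname{sech}^{2/q}(qx/2)$.

* **$E<0$.** Either $u\equiv a_*$, or $u$ oscillates periodically between the two roots $b\in(0,a_*)$ and $B\in(a_*,1)$ of $f=-E$. In the second case, consecutive zeros of $u'$ lie at a constant distance $T(b)$, the half-period.

* **$E>0$.** The equation $f=-E$ has a single positive root $M$, and $M>1$. Wherever $u'=0$ we have $u=M$ and $u''<0$. Hence, on an interval where $u>0$, the derivative $u'$ vanishes at most once, and it is positive before that zero.

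## 3. The length function

Fix $0<c\le8$. The Theorem needs only $c=3$. For $0<a<1$, define

$$
L(a)=\int_a^M\frac{du}{\sqrt{f(u)+cf(a)}},\qquad\text{where } M>1,\quad f(M)=-cf(a).
$$

This is the time that a solution of energy $cf(a)$ takes to rise from $a$ to its maximum.

**Lemma 1.** *$L$ is a strictly decreasing bijection from $(0,1)$ onto $(0,\infty)$.*

*Proof.* Put $u=at$, with $t\ge1$. Then

$$
f(at)+cf(a)=a^2(t^p+c)\bigl(r^2-\rho(t)^2\bigr),\qquad
r=\sqrt{1-a^q},\qquad \rho(t)=\sqrt{\frac{t^p-t^2}{t^p+c}} .
$$

The function $\rho$ does not depend on $a$. For $t>1$,

$$
\omega(t):=\rho'(t)\sqrt{t^p+c}=\frac{q}{2\sqrt{t^q-1}}+\frac{cp\sqrt{t^q-1}}{2(t^p+c)}>0 .
$$

So $\rho$ maps $[1,\infty)$ increasingly onto $[0,1)$, and the substitution $\rho(t)=r\sin\theta$ gives

$$
L(a)=\int_0^{\pi/2}h(r\sin\theta)\,d\theta,\qquad h=\frac1{\omega\circ\rho^{-1}} . \tag{2}
$$

Write $\xi=p(t^q-1)/(t^p+c)$. Differentiating $\omega$ term by term, we find

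$$
\omega'(t)=-\frac{t^{q-1}}{4(t^q-1)^{3/2}}\,\bigl(q^2-cq\xi+2ct^2\xi^2\bigr).
$$

Since $t>1$ and $0<c\le8$,

$$
q^2-cq\xi+2ct^2\xi^2=\Bigl(q-\frac{c\xi}2\Bigr)^2+c\Bigl(2t^2-\frac c4\Bigr)\xi^2>0 .
$$

Thus $\omega$ is strictly decreasing, and $\omega(1^+)=\infty$. Setting $h(0)=0$ makes $h$ continuous and strictly increasing on $[0,1)$. By (2), $L$ is continuous and strictly decreasing in $a$, and $L(a)\to0$ as $a\to1$.

Finally, $f(u)+cf(a)\le9u^2$ for $u\ge a$. Hence $L(a)\ge\frac13\log(1/a)\to\infty$ as $a\to0$. ∎

## 4. The half-period

**Lemma 2.** *$T$ is a strictly decreasing bijection from $(0,a_*)$ onto $(\pi/\sqrt q,\infty)$.*

*Proof.* Let $u$ solve (1) on $[0,T(b)]$ with $u(0)=b$ and $u'(0)=0$. Its energy is $-f(b)$. Put

$$
v=\frac{u'}u,\qquad w=\frac{u''}u=1-\frac p2u^q,\qquad \kappa=\frac{p-1}3 .
$$

Then $v'=w-v^2$, $\;w'=qv(w-1)$ and $q=3\kappa-1$. We use the coordinates

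$$
X=\sqrt q\,v,\qquad Y=w-\kappa v^2 .
$$

The map $(u,u')\mapsto(X,Y)$ is injective on $\{u>0\}$, since $(X,Y)$ determines $v$ and $w$, and $w$ determines $u$. It sends $(a_*,0)$ to the origin.

Set $W=Yv'-vY'$. The equations for $v$ and $w$ give

$$
\begin{aligned}
W&=(w+\kappa v^2)(w-v^2)-qv^2(w-1)\\
&=w^2-2\kappa wv^2+qv^2-\kappa v^4 .
\end{aligned}
$$

Complete the square in two ways:

$$
W=X^2+Y^2-\kappa(\kappa+1)v^4, \tag{3}
$$

$$
W=v'^2+v^2\bigl[\,2(1-\kappa)w+q-(\kappa+1)v^2\,\bigr]. \tag{4}
$$

Substituting $w=1-\frac p2u^q$ and $v^2=1-u^q-f(b)/u^2$, the bracket in (4) becomes

$$
\kappa q\,u^q+(\kappa+1)\frac{f(b)}{u^2}>0 .
$$

Where $v=0$ we have $v'=w\ne0$. Hence $W>0$ on $[0,T(b)]$.

The curve $(X,Y)$ starts on the positive $Y$-axis, runs through $\{X>0\}$, and ends on the negative $Y$-axis. Write $X=r\sin\theta$ and $Y=r\cos\theta$, so that $\theta$ goes from $0$ to $\pi$. Since $r^2\theta'=YX'-XY'=\sqrt q\,W$, identity (3) yields

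$$
\theta'=\sqrt q\,\bigl(1-\gamma r^2\sin^4\theta\bigr)>0,\qquad \gamma=\frac{\kappa(\kappa+1)}{q^2}>0 .
$$

The curve is therefore a continuous polar graph $r=R_b(\theta)$, and

$$
T(b)=\frac1{\sqrt q}\int_0^\pi\frac{d\theta}{1-\gamma R_b(\theta)^2\sin^4\theta}. \tag{5}
$$

Different values of $b$ give disjoint orbits, and hence disjoint graphs. Since $R_b(0)=1-\frac p2b^q$ is strictly decreasing in $b$, so is $R_b(\theta)$ for every $\theta$. By (5), $T$ is strictly decreasing.

The zeros of $u'$ are simple, so $T$ is continuous by continuous dependence on initial data. As $b\to a_*$, the orbit shrinks to $(a_*,0)$. Then $R_b\to0$ uniformly, and (5) gives $T(b)\to\pi/\sqrt q$. As $b\to0$, the bound $u'\le u$ gives $T(b)\ge\log(a_*/b)\to\infty$. ∎

*Origin of the coordinates.* The function $v$ solves the Liénard equation $v''+(4-p)vv'+qv(1-v^2)=0$. The quantity $Y=v'+\frac{4-p}3v^2$ is Sabatini's second coordinate for this equation.

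## 5. Proof of the Theorem

On a half-line, an $H^1$ solution tends to $0$. Thus $u_i'^2$ tends to its energy, which must vanish because $u_i'\in L^2$. Hence $u_i=\varphi(\cdot+y_i)$ for $i=1,2$. Continuity at the vertex gives $|y_1|=|y_2|=:y$. If $y=0$, the vertex conditions force $u_3=\varphi$, which contradicts $u_3'(\ell)=0$. So $y>0$.

Put $a=\varphi(y)\in(0,1)$ and $\sigma=\sum_i\operatorname{sgn}y_i$. Since $\varphi'(y_i)=-\operatorname{sgn}(y_i)\sqrt{f(a)}$, the conditions on $u=u_3$ become

$$
u>0\ \text{ solves (1) on }[0,\ell],\qquad u(0)=a,\qquad u'(0)=\sigma\sqrt{f(a)},\qquad u'(\ell)=0. \tag{6}
$$

Conversely, each choice of the signs of the $y_i$, together with an $a\in(0,1)$ for which (6) is solvable, determines exactly one solution on the graph. The energy in (6) is $E=(\sigma^2-1)f(a)$.

**Type $\mathcal A$ ($\sigma=2$).** Here $E=3f(a)>0$. The solution with the initial data in (6) rises to its maximum at time $L(a)$, with $c=3$. It has no other critical point while it remains positive. So (6) is solvable if and only if $L(a)=\ell$. By Lemma 1, this holds for exactly one $a$.

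**Type $\mathcal B$ ($\sigma=-2$).** Again $E>0$, so $u'(\ell)=0$ forces $u'>0$ on $[0,\ell)$. This contradicts $u'(0)<0$.

**Type $\mathcal C$ ($\sigma=0$).** Here $E<0$. The value $a=a_*$ always gives a solution of (6), namely the constant one. Every other $a\in(0,1)$ is the minimum $b$ or the maximum $B$ of a unique periodic orbit. For such $a$, problem (6) is solvable if and only if $\ell=jT(b)$ for some integer $j\ge1$.

By Lemma 2, the equation $T(b)=\ell/j$ has one root if $\ell/j>\ell^*$, and none otherwise. When $n\ell^*<\ell\le(n+1)\ell^*$, the admissible integers are $1\le j\le n$. They give $n$ distinct orbits, and each orbit supplies two values of $a$. Including $a_*$, there are $2n+1$ values of $a$. Each can be combined with the signs $(+,-)$ or $(-,+)$, so there are exactly $4n+2$ solutions. ∎

## 6. A by-product

**Corollary.** *Let $p>2$ and $\ell>0$.*

1. *For every real $\sigma\in(1,3]$, problem (6) is solvable for exactly one $a\in(0,1)$.*
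2. *For every $\lambda>0$, the graph with three half-lines and one pendant of length $\ell$, all joined at one vertex, has exactly four positive $H^1$ solutions of $-u''+\lambda u=u^{p-1}$ with Neumann–Kirchhoff conditions.*

*Proof.* For part 1, repeat the type $\mathcal A$ argument with $c=\sigma^2-1\in(0,8]$.

For part 2, the reduction in Section 5 applies with three signs, so $\sigma\in\{\pm1,\pm3\}$. The case $\sigma=3$ gives one solution by part 1. The case $\sigma=-3$ gives none, as for type $\mathcal B$. If $\sigma=\pm1$, the solution on the pendant is $\varphi(x-\sigma y)$. Its derivative vanishes at $\ell$ exactly when $\sigma=1$ and $y=\ell$. Three choices of signs have $\sigma=1$, so there are four solutions in total. ∎
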